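\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}

\newcommand{\bH}{{\bf H}}
\newcommand{\bI}{{\bf I}}
\newcommand{\bR}{{\bf R}}
\newcommand{\bW}{{\bf W}}
\newcommand{\bX}{{\bf X}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\bG}{{\bf \Gamma}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\slutt}{\hfill$\blacksquare$}

\begin{document}
\title{Channel Capacity Estimation using the Heat Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The capacity of a MIMO channel must often be inferred from a handful of noisy observations. Ryan and Debbah proposed two estimators for this purpose, the free probability based and the Gaussian matrix mean based estimator, and described their bias. This contribution gives a short, complete proof of their main theorems. Gaussian noise acts on the moments of a matrix as a heat operator, and free convolution is the flow of the first order part of its generator. The moment formulas up to order four then follow from six one-line identities, with no enumeration of pairings, and the statements on capacity reduce to the law of large numbers. Two of the original assertions are false as stated: one constant in a bias formula is wrong, and the Gaussian matrix mean based estimator is biased in the third and fourth moments. We prove the corrected statements, and show that reversing the sign of the noise variance gives the exact unbiasedness which was intended, for moments of every order. All other assertions are proved in full, with a rate of convergence for the capacity.
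\end{abstract}

\section{Introduction}
Random matrices are a standard description of links with several antennas~\cite{telatar}. A noisy measurement of such a link leads to the information-plus-noise model
\begin{equation}\label{system}
  \bW=\frac1N\bY\bY^H,\qquad \bY=\bR+\sigma\bX ,
\end{equation}
where $\bR$ is a deterministic $n\times N$ matrix and the entries of $\bX$ are independent standard complex Gaussians. One observes $\bW$ and wants the spectrum of $\frac1N\bR\bR^H$. For large matrices the two spectra are related by an equation of Dozier and Silverstein~\cite{ds}, or equivalently by free convolution~\cite{rdmult}. Antenna arrays are small, however, so the error made at finite size matters.

In~\cite{rd}, Ryan and Debbah defined two capacity estimators and analyzed this error. Their main results are Theorems 2 and 3 of that paper. The argument expands the powers of $\bW$ term by term, obtains Wishart moments from a sum over permutations, and bounds variances by identifying edges on two circles. Part of the fourth moment is omitted, and the variance bound is sketched. Ryan, Masucci, Yang and Debbah~\cite{rmyd} later gave the moments of all orders as sums over partial permutations, of which there are 209 in order four. They also obtained unbiased estimators for moments and their products; see~\cite{stacking} for the variance. Graph expansions of noncentral Wishart moments are found in~\cite{kn}, and unbiased estimators for real noise, built from Hermite polynomials, in~\cite{tv}.

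In this paper, the enumeration is replaced by differentiation. One differential operator gives the expected moments, its first order part gives the free convolution formulas, and both are inverted by changing the sign of $\sigma^2$. The bias is the difference between two explicit polynomials, and this difference is affine in the first two moments. The statements on capacity need no variance formula. No lemma of~\cite{rd} and no moment formula for Wishart matrices is assumed.

The tools have precedents. The splitting of a matrix Laplacian into a first order free part and a small second order correction appears in Driver, Hall and Kemp~\cite{dhk} and C\'ebron~\cite{cebron} for the unitary group, and in Jekel~\cite{jekel} for Hermitian matrices. In our setting the Laplacian gives the generator of the Laguerre process~\cite{demni}. The equation in Appendix~\ref{appfree} is a rectangular form of the Burgers equation of free probability; Cuenca and McSwiggen~\cite{cm} study a related flow on polynomials. What we contribute is the resulting proof of the theorems of~\cite{rd}, with the exact biases.

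We stress that two assertions of~\cite{rd} cannot be proved, because they are false. In its Theorem 2, the term $\sigma^6$ in the third order bias must be $2\sigma^6$. In its Theorem 3, exact unbiasedness fails in orders three and four. Theorems~\ref{teofree} and~\ref{teogauss} below contain the corrected forms of these two assertions together with all the others. Theorem~\ref{teoback} gives the exact unbiasedness for a repaired estimator.

The paper has the following plan. Section~\ref{problem} describes the measurement models, and Section~\ref{framework} introduces the operators. Section~\ref{estimators} defines the estimators and states the theorems. Section~\ref{example} confirms the two corrections by hand. The proofs are in the appendices. Matrices are boldface, $(\cdot)^H$ is the conjugate transpose, $Tr$ is the trace and $tr_n=\frac1nTr$. Throughout,
\[
  s=\sigma^2>0,\quad c=\frac nN,\quad a=1+c,\quad \epsilon=\frac1{N^2}.
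\]

\section{Statement of the problem}\label{problem}
A deterministic $n\times m$ channel $\bH$ is observed $L$ times, either as
\begin{equation}\label{plain}
  \hat\bH_i=\bH+\sigma\bX_i
\end{equation}
or, with phase off-set and phase drift, as
\begin{equation}\label{phases}
  \hat\bH_i={\bf U}_i\bH{\bf V}_i+\sigma\bX_i .
\end{equation}
The $\bX_i$ are independent standard complex Gaussian matrices. The ${\bf U}_i,{\bf V}_i$ are random diagonal unitary matrices, independent of the noise. Put $\bG=\frac1m\bH\bH^H$, $h_j=tr_n(\bG^j)$ and $h=(h_1,h_2,\dots)$. The capacity per receiving antenna is
\[
  C=\frac1n\log_2\det(\bI_n+\bG/s).
\]

Let $\bG$ have rank at most $r$. For a real sequence $x=(x_1,x_2,\dots)$, define $\Pi_0=1$ and
\[
  k\Pi_k=\sum_{j=1}^k(-1)^{j-1}nx_j\Pi_{k-j},\qquad
  Q(x)=\sum_{k=0}^r\frac{\Pi_k}{s^k}.
\]
By the Newton--Girard formulas, $Q(x)=\prod_l(1+\lambda_l/s)$, where $\lambda_1,\dots,\lambda_r$ are the numbers with power sums $nx_1,\dots,nx_r$. Thus $Q$ is a polynomial in $x_1,\dots,x_r$, and
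\[
  C=\frac1n\log_2Q(h),\qquad Q(h)\ge1 .
\]
A capacity estimate is obtained by replacing $h$ with a moment estimate $x$. The value $Q(x)$ may then be negative, a case on which~\cite{rd} is silent. One can use $\log_2\max(Q(x),1)$, or the principal branch of $\log_2Q(x)$. Our theorems hold for both choices.

In all limits $n$, $r$ and $\sigma$ are fixed. When $m\to\infty$ the matrix $\bH$ changes with $m$, and we assume that $h_1$ stays bounded. This includes the situation of~\cite{rd}, where $h_j$ and $C$ are treated as constants. We write $Z\approx_NZ'$ if, for every $1\le p<\infty$ and all large $N$,
\[
  \left(E|Z-Z'|^p\right)^{1/p}\le K_pN^{-1/2},
\]
with $K_p$ independent of $m$ and $L$. This implies $E(Z-Z')\to0$. It also implies $Z-Z'\to0$ almost surely as $N$ increases through the integers, by Markov's inequality with $p=4$ and the Borel--Cantelli lemma.

\section{Framework for free convolution and Gaussian noise}\label{framework}
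We work with moment sequences and formal power series. Given a sequence $y$, put $\phi(w)=\sum_{k\ge1}y_kw^k$. Define the sequence $x=My$, with series $\psi(z)=\sum_{k\ge1}x_kz^k$, by
\begin{equation}\label{mult}
  \psi(z)=\phi\big(z(1+c\psi(z))\big).
\end{equation}
This is multiplicative free convolution with the Marchenko--Pastur law $\mu_c$, written in terms of moments: (\ref{mult}) restates that $\mu_c$ has $S$-transform $1/(1+cz)$~\cite{ns}. Here $x_k$ equals $y_k$ plus a polynomial in $c,y_1,\dots,y_{k-1}$. Hence the deconvolution $M^{-1}$ exists and has the same form. For $c=0$ both maps are the identity.

Additive free convolution with the point mass at $t$ is the shift $(S_ty)_k=\sum_{i=0}^k\binom kit^{k-i}y_i$, where $y_0=1$. The free probability description of (\ref{system}) is the map $T_s$, where
\[
  T_t=MS_tM^{-1},\qquad T_t^{-1}=T_{-t}.
\]

Now regard $x_1,x_2,\dots$ as indeterminates, and let $v_k$ be $k$ times the coefficient of $z^{k-1}$ in
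\[
  (1+\psi)(1+c\psi)=1+a\psi+c\psi^2 .
\]
On polynomials in $x_1,x_2,\dots$, define
\begin{align}
  \cD&=\sum_{k\ge1}v_k\frac{\partial}{\partial x_k},\label{defD}\\
  \cA&=\cD+\frac1{nN}\sum_{j,k\ge1}jk\,x_{j+k-1}\frac{\partial^2}{\partial x_j\partial x_k}.\label{defA}
\end{align}
If $x_k$ is given weight $k$, both operators lower the weight by one. Their exponentials are therefore finite sums on each polynomial, and $e^{t\cA}e^{-t\cA}$ is the identity.

\begin{proposition}\label{propfree}
For every polynomial $F$, every real $t$ and every $c\ge0$, we have $F(T_tx)=(e^{t\cD}F)(x)$.
\end{proposition}

For an $n\times N$ matrix $\bY$, let $x(\bY)$ be the sequence with terms $tr_n\big((\frac1N\bY\bY^H)^k\big)$.

\begin{proposition}\label{propheat}
In model (\ref{system}), every polynomial $F$ satisfies
\[
  E\,F(x(\bY))=(e^{s\cA}F)(x(\bR)).
\]
\end{proposition}

These propositions are proved in Appendices~\ref{appfree} and~\ref{appheat}. To make them explicit up to order four, we read off from (\ref{defD}) and (\ref{defA}), using $c/(nN)=\epsilon$, the six identities
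\begin{equation}\label{six}
\begin{aligned}
  \cA x_1&=1, & \cA x_3&=3ax_2+3cx_1^2,\\
  \cA x_2&=2ax_1, & \cA x_4&=4ax_3+8cx_1x_2,\\
  \cA(cx_1^2)&=2(c+\epsilon)x_1, &&\\
  \cA(cx_1x_2)&=\rlap{$(c+4\epsilon)x_2+2acx_1^2.$}&&
\end{aligned}
\end{equation}
They can be iterated without any further input:
\begin{align*}
  \cA^2x_3&=6(a^2+c+\epsilon)x_1,\\
  \cA^2x_4&=(12a^2+8c+32\epsilon)x_2+28acx_1^2,\\
  \cA^3x_4&=24a(a^2+3c+5\epsilon)x_1 .
\end{align*}
Summing the exponential series gives $e^{t\cA}x_j=P_j^\epsilon(t;x)$, where
\begin{equation}\label{P}
\begin{aligned}
  P_1^\epsilon&=x_1+t,\\
  P_2^\epsilon&=x_2+2atx_1+at^2,\\
  P_3^\epsilon&=x_3+3t(ax_2+cx_1^2)\\
   &\quad+(a^2+c+\epsilon)(3t^2x_1+t^3),\\
  P_4^\epsilon&=x_4+4t(ax_3+2cx_1x_2)\\
   &\quad+t^2\big((6a^2+4c+16\epsilon)x_2+14acx_1^2\big)\\
   &\quad+a(a^2+3c+5\epsilon)(4t^3x_1+t^4).
\end{aligned}
\end{equation}
The operator $\cD$ satisfies (\ref{six}) with $\epsilon$ replaced by $0$. By Proposition~\ref{propfree}, it follows that
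\begin{equation}\label{P0}
  (T_tx)_j=P_j^0(t;x),\qquad 1\le j\le4 .
\end{equation}
With $a=1+c$ multiplied out and $t=\sigma^2$, the polynomials $P_j^\epsilon$ and $P_j^0$ are exactly those of Lemma 1 and Proposition 2 in~\cite{rd}.

\section{Estimators for channel capacity}\label{estimators}
The first two estimators below are those of~\cite{rd}, and the third is the repair of the second. Each gives a capacity estimate through $Q$, as in Section~\ref{problem}.

\subsection{The free probability based capacity estimator}
\begin{definition}
Put $\bY=[\hat\bH_1,\dots,\hat\bH_L]$ and $N=mL$. The free probability based moment estimator $h_f=(h_{f1},h_{f2},\dots)$ is the solution of $T_sh_f=x(\bY)$. Its capacity estimate is denoted $C_f$.
\end{definition}

\begin{theorem}\label{teofree}
Assume model (\ref{plain}) with any $L$, or model (\ref{phases}) with $L=1$. Let $a=1+\frac n{mL}$.
\begin{enumerate}
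\item $h_{f1}$ and $h_{f2}$ are unbiased, and
\begin{align*}
  Eh_{f3}-h_3&=-\frac{3\sigma^4h_1+2\sigma^6}{m^2L^2},\\
  Eh_{f4}-h_4&=-\frac{16\sigma^4h_2+12a\sigma^6h_1+a\sigma^8}{m^2L^2}.
\end{align*}
Both biases are nonzero, and tend to zero as $mL\to\infty$.
\item For every rank $r$, $C_f\approx_{mL}C$. In particular $C_f-C\to0$ in mean and almost surely when $m\to\infty$, and in model (\ref{plain}) also when $L\to\infty$.
\end{enumerate}
\end{theorem}

\subsection{The Gaussian matrix mean based capacity estimator}
\begin{definition}
Put $N=m$. For each observation $i$, solve the triangular system
\[
  P_j^\epsilon(s;g)=x_j(\hat\bH_i),\qquad 1\le j\le4,
\]
for $g_1,\dots,g_4$. The Gaussian matrix mean based estimator $h_{uj}$ is the average of $g_j$ over the $L$ observations. For $r\le4$, its capacity estimate is denoted $C_G$.
\end{definition}

\begin{theorem}\label{teogauss}
Assume either model, with any $L$. Let $a=1+\frac nm$.
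\begin{enumerate}
\item $h_{u1}$ and $h_{u2}$ are unbiased, and
\begin{align*}
  Eh_{u3}-h_3&=-\frac{6\sigma^4h_1+3\sigma^6}{m^2},\\
  Eh_{u4}-h_4&=-\frac{32\sigma^4h_2+20a\sigma^6h_1+2a\sigma^8}{m^2}.
\end{align*}
\item For $r\le4$, $C_G\approx_mC$. In particular $C_G-C\to0$ in mean and almost surely when $m\to\infty$.
\item If $L=1$, then $h_{u1}=h_{f1}$ and $h_{u2}=h_{f2}$, so that $C_G=C_f$ for $r\le2$.
\end{enumerate}
\end{theorem}

\subsection{The backward capacity estimator}
Exact unbiasedness is obtained by evaluating the same formulas at $-\sigma^2$ instead of solving them.

\begin{definition}
Put $N=m$. The backward moment estimator is
\[
  h_{bj}=\frac1L\sum_{i=1}^L(e^{-s\cA}x_j)\big(x(\hat\bH_i)\big).
\]
For $j\le4$, the summand is $P_j^\epsilon(-\sigma^2;x(\hat\bH_i))$. The capacity estimate is denoted $C_b$.
\end{definition}

\begin{theorem}\label{teoback}
Assume either model, with any $L$.
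\begin{enumerate}
\item $Eh_{bj}=h_j$ for every $j\ge1$.
\item For every rank $r$, $C_b\approx_mC$.
\item $h_{b1}=h_{u1}$ and $h_{b2}=h_{u2}$.
\end{enumerate}
\end{theorem}

This estimator is not new. For one observation it is the unbiased estimator of~\cite{rmyd,stacking} in operator form, and the complex analogue of that in~\cite{tv}. Theorems~\ref{teofree}, \ref{teogauss} and~\ref{teoback} are proved together in Appendix~\ref{appmain}.

\subsection{Limitations of the estimators}
The moment formulas of~\cite{rd} are correct. The two errors arise when they are inverted. From order three on they contain products such as $x_1^2$, and the square of an unbiased estimator is biased. For $L=1$, the biases in Theorem~\ref{teogauss} are in fact larger in absolute value than those in Theorem~\ref{teofree}, and they do not decrease with $L$.

As in~\cite{rd}, nothing is claimed for $C_f$ in model (\ref{phases}) with $L>1$, and the capacity estimates are only claimed to be asymptotically unbiased. We do not compare the variances of the three estimators.

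\section{Estimation for a scalar channel}\label{example}
The two corrections can be checked from the defining equations alone. Take $n=m=L=1$, $\sigma=1$ and $\bH=0$, so that all $h_j$ vanish. The observed moments are the powers of an exponential variable $y$, with $Ey^k=k!$. The first two equations give
\[
  g_1=y-1,\qquad g_2=y^2-4y+2,
\]
so $Eg_1=Eg_2=0$ and $Eg_1^2=1$. The third equation is
\[
  y^3=g_3+6g_2+3g_1^2+(5+\theta)(3g_1+1),
\]
with $\theta=0$ for the free probability based estimator and $\theta=1$ for the Gaussian matrix mean based one. Taking expectations gives $Eg_3=-2-\theta$. Thus
\[
  Eh_{f3}=-2,\qquad Eh_{u3}=-3,
\]
in agreement with Theorems~\ref{teofree} and~\ref{teogauss}. The formulas in~\cite{rd} would give $-1$ and $0$. The backward estimator is $y^3-9y^2+18y-6$, which has mean zero. The choice $\bH=0$ only shortens the arithmetic, since the theorems show that both discrepancies occur for every channel.

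\section{Conclusion}
We have derived the bias of the estimators of~\cite{rd} from one differential operator and its first order part, and their convergence from the law of large numbers. The proof also corrects two statements, gives the fourth order biases, and removes the rank restriction for the free probability based estimator. Moments of higher order are obtained by iterating (\ref{defA}) further.

\appendices

\section{The proof of proposition~\ref{propfree}}\label{appfree}
Fix $x$ and put $y=M^{-1}x$. Let $\phi(t,w)$ and $\psi(t,z)$ be the series of $S_ty$ and $T_tx$. Subscripts $t,w,z$ on these series and on $w$ denote derivatives. Since $\frac d{dt}(S_ty)_k=k(S_ty)_{k-1}$, we have
\[
  \phi_t=w\,\partial_w\big[w(1+\phi)\big].
\]
Substitute $w=z(1+c\psi)$, so that $\psi=\phi(t,w)$ by (\ref{mult}). The chain rule gives $\psi_t=\phi_t+\phi_ww_t$ and $\psi_z=\phi_ww_z$. Hence
\[
  \psi_tw_z-\psi_zw_t=\phi_tw_z=w\,\partial_z\big[w(1+\psi)\big].
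\]
As $w_z=1+c\psi+cz\psi_z$ and $w_t=cz\psi_t$, the left side equals $(1+c\psi)\psi_t$. Cancelling the invertible series $1+c\psi$ leaves
\[
  \psi_t=z\,\partial_z\big[z(1+\psi)(1+c\psi)\big].
\]
The coefficient of $z^k$ in this equation reads $\frac d{dt}(T_tx)_k=v_k(T_tx)$. Therefore $\frac d{dt}F(T_tx)=(\cD F)(T_tx)$ for every polynomial $F$. Taylor's formula for the polynomial $t\mapsto F(T_tx)$ finishes the proof.\slutt

\section{The proof of proposition~\ref{propheat}}\label{appheat}
Let $\partial_{\alpha\beta}$ and $\bar\partial_{\alpha\beta}$ be the derivatives with respect to the entry $Y_{\alpha\beta}$ and its conjugate, and put $\Delta=\sum_{\alpha,\beta}\partial_{\alpha\beta}\bar\partial_{\alpha\beta}$. A standard complex Gaussian $\xi$ has $E\xi^i\bar\xi^l=i!\,\delta_{il}$. Taylor's formula, applied to one entry at a time, therefore gives
\[
  E\,G(\bR+\sigma\bX)=(e^{s\Delta}G)(\bR)
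\]
for every polynomial $G$ in the entries and their conjugates. It remains to show that
\begin{equation}\label{intertwine}
  \Delta\big[F(x(\bY))\big]=(\cA F)(x(\bY)).
\end{equation}

Put $p_k=Tr\big((\bY\bY^H)^k\big)=nN^kx_k$. Then
\[
  \bar\partial_{\alpha\beta}p_k=k\big[(\bY\bY^H)^{k-1}\bY\big]_{\alpha\beta},
\]
and $\partial_{\alpha\beta}p_k$ is the conjugate of this. Hence $\sum\partial_{\alpha\beta}p_j\,\bar\partial_{\alpha\beta}p_k=jk\,p_{j+k-1}$, that is,
\begin{equation}\label{grad}
  \sum_{\alpha,\beta}\partial_{\alpha\beta}x_j\,\bar\partial_{\alpha\beta}x_k=\frac{jk}{nN}\,x_{j+k-1}.
\end{equation}
Each of the $k$ factors $\bY$ in $(\bY\bY^H)^{k-1}\bY$ splits this product as ${\bf A}\bY{\bf B}$, with ${\bf A}=(\bY\bY^H)^i$, ${\bf B}=(\bY^H\bY)^l$ and $i+l=k-1$. Applying $\partial_{\alpha\beta}$ to that factor in the $(\alpha,\beta)$ entry gives $A_{\alpha\alpha}B_{\beta\beta}$. So
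\[
  \Delta p_k=k\sum_{i+l=k-1}Tr\big((\bY\bY^H)^i\big)\,Tr\big((\bY^H\bY)^l\big).
\]
The first trace is $nN^i$ times the coefficient of $z^i$ in $1+\psi$. The second is $N^{l+1}$ times the coefficient of $z^l$ in $1+c\psi$. Dividing by $nN^k$ gives $\Delta x_k=v_k$. With (\ref{grad}) and the chain rule, this is (\ref{intertwine}).\slutt

\section{The proof of theorems~\ref{teofree}, \ref{teogauss} and~\ref{teoback}}\label{appmain}
The statements on capacity rest on the following form of the law of large numbers, which is proved after the theorems.

\begin{lemma}\label{lln}
In model (\ref{system}), let $n$ be fixed and $tr_n(\frac1N\bR\bR^H)$ bounded. If $G(\bW,\tau)$ is a fixed polynomial in $\tau$ and the entries of $\bW$, then
\[
  G\big(\bW,\tfrac1N\big)\approx_NG\big(\tfrac1N\bR\bR^H+s\bI_n,0\big).
\]
\end{lemma}

\subsection{Reduction to one matrix}
Condition on the phases. Every matrix used by an estimator is then of type (\ref{system}) with $x(\bR)=h$. Indeed, $\bR={\bf U}_i\bH{\bf V}_i$ or $\bR=\bH$ for a single observation, and $\bR=[\bH,\dots,\bH]$ for stacked observations in model (\ref{plain}). Write $\hat h=x(\bY)$, and define $f$, $g$ and $b$ by
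\[
  f=T_{-s}\hat h,\quad P_j^\epsilon(s;g)=\hat h_j,\quad b_j=(e^{-s\cA}x_j)(\hat h).
\]
Then $h_f=f$ with $N=mL$, while $h_u$ and $h_b$ are averages of copies of $g$ and $b$ with $N=m$. No formula or bound below depends on the phases, so the conditioning can be removed at the end.

\subsection{The moments}
Proposition~\ref{propheat} with $F=e^{-s\cA}x_j$ gives $Eb_j=h_j$, which is statement 1 of Theorem~\ref{teoback}.

By (\ref{P}), $P_j^\epsilon=P_j^0+\epsilon d_j$, where $d_1=d_2=0$ and
\begin{align*}
  d_3(t;x)&=3t^2x_1+t^3,\\
  d_4(t;x)&=16t^2x_2+20at^3x_1+5at^4 .
\end{align*}
By (\ref{P0}), $f_j=b_j-\epsilon d_j(-s;\hat h)$. Thus $f_1=b_1$ and $f_2=b_2$ are unbiased. Proposition~\ref{propheat} gives $E\hat h_1=h_1+s$ and $E\hat h_2=h_2+2ash_1+as^2$. Since $d_3$ and $d_4$ are affine in $x_1,x_2$, we obtain
\begin{equation}\label{biasf}
\begin{aligned}
  Ef_3-h_3&=-\epsilon(3s^2h_1+2s^3),\\
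  Ef_4-h_4&=-\epsilon(16s^2h_2+12as^3h_1+as^4).
\end{aligned}
\end{equation}
This is statement 1 of Theorem~\ref{teofree}.

Next, subtract $P_j^0(s;f)=\hat h_j$ from $P_j^\epsilon(s;g)=\hat h_j$, for $j=1,\dots,4$ in turn. This gives $g_1=f_1$, $g_2=f_2$ and
\begin{equation}\label{gf}
\begin{aligned}
  g_3-f_3&=-\epsilon(3s^2f_1+s^3),\\
  g_4-f_4&=-4as(g_3-f_3)-\epsilon d_4(s;f)\\
         &=-\epsilon(16s^2f_2+8as^3f_1+as^4).
\end{aligned}
\end{equation}
Taking expectations and adding (\ref{biasf}) proves statement 1 of Theorem~\ref{teogauss}. The equalities $g_j=f_j=b_j$ for $j\le2$ prove statement 3 of Theorems~\ref{teogauss} and~\ref{teoback}.

\subsection{The capacity}
Each of $f_j$, $g_j$ and $b_j$ is a fixed polynomial in $\tau=1/N$ and the entries of $\bW$. At $\tau=0$ we have $c=\epsilon=0$, $\cA=\cD$ and $T_{-s}=S_{-s}$. By Proposition~\ref{propfree} and (\ref{gf}), all three polynomials then reduce to $tr_n\big((\bW-s\bI_n)^j\big)$. Lemma~\ref{lln} thus gives
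\[
  f_j\approx_Nh_j,\qquad g_j\approx_Nh_j,\qquad b_j\approx_Nh_j .
\]
These relations survive averaging, by Minkowski's inequality. They survive substitution into a polynomial, by H\"older's inequality and the boundedness of the $h_j$. So if $q$ is any of $Q(h_f)$, $Q(h_u)$ and $Q(h_b)$, then $q\approx_NQ(h)$. Since $Q(h)\ge1$,
\[
  |\log\max(q,1)-\log Q(h)|\le|q-Q(h)| .
\]
This proves statement 2 of all three theorems for the truncated logarithm.

For the principal branch we must also rule out that $q$ is often very close to zero. We use the Carbery--Wright inequality~\cite[Theorem 8]{cw}: a nonzero real polynomial $q$ of degree at most $d$ in independent standard real Gaussians satisfies
\[
  P\big(|q|\le\delta\,(Eq^2)^{1/2}\big)\le Kd\,\delta^{1/d},\qquad\delta>0,
\]
with $K$ absolute. Our $q$ has degree at most $2r$ in the noise, and $Eq^2\ge\frac14$ for large $N$. Together with $\log|q|\le|q|$, this shows that every absolute moment of $\log q$ is bounded uniformly in large $N$. On the event $q\ge\frac12$ we have $|\log q-\log Q(h)|\le2|q-Q(h)|$. The complementary event has probability $O(N^{-p})$ for every $p$, by Markov's inequality. The Cauchy--Schwarz inequality on that event now gives $\log q\approx_N\log Q(h)$.\slutt

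\medskip
{\bf Proof of lemma~\ref{lln}:} The difference $\bW-\frac1N\bR\bR^H-s\bI_n$ equals
\[
  \frac\sigma N(\bR\bX^H+\bX\bR^H)+s\Big(\frac1N\bX\bX^H-\bI_n\Big).
\]
The entries of $\frac1N\bR\bX^H$ are centered Gaussians of variance at most $Tr(\bR\bR^H)/N^2=O(1/N)$. Each entry of $\frac1N\bX\bX^H-\bI_n$ is an average of $N$ i.i.d.\ centered variables with all moments finite. Its absolute moment of even order $2p$ is $O(N^{-p})$, because only the $O(N^p)$ terms in which no index occurs exactly once can have nonzero expectation. Hence $\bW\approx_N\frac1N\bR\bR^H+s\bI_n$ entrywise, and the right side is bounded. Also $\frac1N\approx_N0$. H\"older's inequality extends these relations to the polynomial $G$.\slutt

\end{document}
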